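# The role of system size, strain rate and ensemble for the tensile strength of simulated glasses: Rigorous bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the tensile stress of a simulated glass depends on the box size $L$ and the strain rate. The results hold in three dimensions, for Langevin dynamics at any positive temperature, and for finite-range pair potentials with a power-law core, such as the SHIK potential for silicates. We first show that the tension sustained during a time $\tau$ is at most of order $L^{-1/2}+(\ln\tau)^{-1/4}$. For a replicated starting configuration and an arbitrarily large limit on the atomic speed, we then prove that the stress-strain curve has an infinite size limit in the $NVT$ and $NPT$ ensembles. This limit is approached uniformly in the strain rate. Thus, for a given accuracy, one system size suffices for all rates. The limiting failure stress is, however, not a material constant, since it vanishes with the rate.

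## 1 Introduction

Much of what is known about the fracture of oxide glasses on the atomic scale comes from molecular dynamics simulations. The samples are small and are pulled very rapidly, so one has to ask what remains of the results for larger boxes and slower loading.

Zhang, Ispas and Kob [1] studied this question for silica and Na$_2$O-3SiO$_2$, following earlier work [2,3]. At a strain rate of 0.5/ns, their stress-strain curves stopped changing at about 75,000 and 300,000 atoms, respectively. They also found a strong dependence on the potential and on the ensemble. Later studies have examined these glasses in more detail [4], but the system size is still validated by comparing a few runs [5]. Such a comparison cannot show that a limit exists. Nor can it exclude that the required size diverges with decreasing rate, which is a real concern since a slower run gives the periodic images more time to interact.

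On the theoretical side, Griffith's argument [6] associates a strength of order $\ell^{-1/2}$ with a crack of size $\ell$. Combined with nucleation theory, it predicts a lifetime $\exp(C/\sigma^4)$ at stress $\sigma$ [7,8]. Sausset, Biroli and Kurchan [9] argued that this form bounds the lifetime of any sheared solid. These arguments assume an elastic continuum and an Arrhenius law. Joint size and rate effects have also been studied in fiber bundles [10]. Rigorous work on particle systems has characterized stationary states [11] and constructed the infinite system dynamics on fixed time intervals [12–14]. We know of no proof of the lifetime bound for an off-lattice glass, and of no finite size estimate that is uniform in the rate.

The present work supplies both. The main result, Theorem 3, turns the size criterion of Ref. [1] into a statement that holds for a whole class of potentials, in both ensembles, and at all strain rates simultaneously. No simulations are reported. Section 2 defines the model, Sec. 3 contains the results and their proofs, and Sec. 4 discusses their scope.

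## 2 Model details

### 2.1 Interatomic potentials

We set $k_B=1$ and take the cutoff as the unit of length. There are finitely many species. The pair potentials $V_{ij}(r)$ are smooth for $r>0$ and vanish for $r\ge1$. Put $\varphi(r)=r^{-k}\mathbf 1_{r<2}$ with $k>3$, and $\varphi_{ij}=\varphi(r_{ij})$. We assume that for $r<2$

$$
V\ge c\varphi-C,\qquad -rV'\ge c\varphi-C,\qquad |V|+r|V'|+r^2|V''|\le C\varphi . \tag{1}
$$

A Wolf-truncated Coulomb-Buckingham potential with an $r^{-24}$ repulsion for each pair satisfies Eq. (1) once its cutoffs are smoothed. This is the form of the SHIK potential [15]. We denote by $U$ the potential energy and by $F_i$ the force on atom $i$.

### 2.2 Simulation procedure

The periodic box has edges $Le^{\lambda_\alpha}$, $\alpha=x,y,z$, each at least several cutoffs long, and contains $N\le CL^3$ atoms. Regarding $\lambda$ as a diagonal matrix, we write the positions as $\mathbf r_i=e^\lambda q_i$. The equations of motion are

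$$
dq_i=e^{-\lambda}v_i\,dt,\qquad dp_i=(F_i-\gamma v_i)\,dt+\sqrt{2\gamma T}\,dB_i , \tag{2}
$$

with $\gamma>0$, independent Brownian motions $B_i$, and $v_i=\nabla K_i(p_i)$. The kinetic energy $K_i\ge0$ is smooth, has bounded second derivatives, and obeys $K_i\ge c|p|-C$. The usual $p^2/2m_i$ is allowed. The stress, positive in tension, is

$$
\sigma=L^{-3}\Big[\sum_{i<j}V_{ij}'(r_{ij})\frac{\mathbf r_{ij}\otimes\mathbf r_{ij}}{r_{ij}}-NT\,\mathbb 1\Big]. \tag{3}
$$

Its kinetic part is given the equipartition value, and it is normalized by the reference volume $L^3$.

The box is controlled by $\lambda_\alpha=\lambda^0_\alpha(t)+h(\xi_\alpha)$. Here $\lambda^0$ is imposed and $\xi$ is a Langevin piston [16] at zero pressure:

$$
d\xi_\alpha=b_\alpha\eta_\alpha dt,\qquad 
\mu\,d\eta_\alpha=-\big(b_\alpha h'(\xi_\alpha)\sigma_{\alpha\alpha}+\gamma\eta_\alpha\big)dt+\sqrt{2\gamma T/L^3}\,dB_\alpha . \tag{4}
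$$

The switches $b_\alpha(t)\in\{0,1\}$ are piecewise constant. To keep $\lambda$ bounded, $\xi_\alpha$ lives on a circle, and the smooth function $h$ equals $\xi$ on an arbitrarily wide *linear range*. A quench at constant pressure has $b=(1,1,1)$. A tensile test has $b=(0,1,1)$ in the $NPT$ ensemble and $b=0$ in the $NVT$ ensemble. If the pistons are absent altogether, we call the box *prescribed*.

The protocols $\lambda^0(t)$ and $T(t)\in[T_{\min},T_{\max}]$, with $T_{\min}>0$, are absolutely continuous, bounded, and of bounded total variation. Constants $C,c>0$ may depend on these bounds and on the model. Unless stated otherwise, they do not depend on $L$, on the rates, or on the duration of the run.

Let $f$ be the phase space density and $\langle\cdot\rangle$ the average over runs. Define

$$
\mathcal K=\sum_iK_i+\tfrac12\mu L^3|\eta|^2,\qquad H=\mathcal K+U-NT\operatorname{tr}\lambda,
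$$

$$
\Sigma=\langle\ln(L^{3N}f)\rangle,\qquad \mathcal F=\langle H\rangle+T\Sigma .
$$

Note that $\partial H/\partial\lambda_\alpha=L^3\sigma_{\alpha\alpha}$. We assume that the initial free energy is extensive, $\mathcal F(0)\le CL^3$.

To compare different sizes (Theorems 2 and 3) we need two further conditions.

**(A1)** The speed $|\nabla K_i|$ is bounded, a device taken from Ref. [17]. One may keep $K_i=p^2/2m_i$ up to, say, the speed of light.

**(A2)** Before melting, the sample consists of copies of a fixed cubic cell, so that $L$ is a multiple of its edge. Each atom is placed independently and uniformly in a small ball around its site, the balls being separated, and has a momentum uniform in a ball. The components of $\xi$ and $\eta$ are uniform in $[-L^{-2},L^{-2}]$.

If the $N_a$ atoms of each species $a$ are labelled at random, (A2) gives $f\le C^NL^{12}/\prod_aN_a!$, and hence $\mathcal F(0)\le CL^3$. An equilibrated melt minimizes $\mathcal F$ and therefore satisfies this bound too.

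## 3 Results

### 3.1 Energy and dissipation in the liquid and glassy states

We divide the box into equal blocks $Q$ with edges between $1/4$ and $1/2$, and write $Q'\sim Q$ if the centers are closer than 3. Let $n_Q$ be the number of atoms in $Q$ and $e_Q=\sum_{i\in Q}\sum_{j\ne i}\varphi_{ij}$.

Cutting $Q$ into $m^3$ equal parts and counting the pairs in each gives $e_Q\ge m^k(n_Q^2/m^3-n_Q)$. Since $k>3$, we obtain the usual superstability estimate [18]: for every $\delta>0$,

$$
n_Q^2\le\delta\,e_Q+C_\delta . \tag{5}
$$

The number of pairs closer than 2 is at most $C\sum_Qn_Q^2$. Equations (1) and (5) thus give

$$
U\ge c\sum_Qe_Q-CL^3,\qquad L^3|\sigma|\le C(H+CL^3).
$$

In particular $H+CL^3$ is a Lyapunov function, so the dynamics exists for all times, without collisions.

The dissipation is

$$
\mathcal D=\gamma\sum_i\langle|g_i|^2\rangle+\gamma L^3\langle|g_0|^2\rangle,\qquad g_i=v_i+T\nabla_{p_i}\ln f,\quad g_0=\eta+\frac{T}{\mu L^3}\nabla_\eta\ln f .
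$$

**Lemma 1.** *At all times $\langle\mathcal K+\sum_Qe_Q\rangle\le CL^3$, and hence $\langle|\sigma|\rangle\le C_E$ for a constant $C_E$. Over the whole run, $\int\mathcal D\,dt\le CL^3$.*

*Proof.* Gibbs' inequality with the density proportional to $e^{-\mathcal K/2T_{\max}}$ gives $T\Sigma\ge-\langle\mathcal K\rangle/2-CL^3$. Thus $\mathcal F+CL^3$ bounds $\langle\mathcal K+\sum e_Q\rangle$, $L^3\langle|\sigma|\rangle$ and $|\Sigma|$ up to a constant factor.

At fixed $\lambda^0$ and $T$, the frictionless drift in Eqs. (2) and (4) conserves $H$ and the phase space volume. The Fokker-Planck equation therefore yields

$$
\dot{\mathcal F}+\mathcal D=L^3\dot\lambda^0\!:\!\langle\sigma\rangle+\dot T\,(\Sigma-N\langle\operatorname{tr}\lambda\rangle)\le C(|\dot\lambda^0|+|\dot T|)(\mathcal F+CL^3).
$$

Gronwall's lemma gives both claims. As usual, the calculation is done first for smooth initial data and with $r$ replaced by $(r^2+r_0^2)^{1/2}$ in $V$ and $\varphi$. The bounds are uniform for small $r_0$ and pass to the limit by lower semicontinuity. ∎

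### 3.2 Mechanical properties of the glass

#### 3.2.1 Upper bound on the tensile stress

Fix a symmetric matrix $M$ with eigenvalues in $(0,1]$ and put $s=M\!:\!\sigma$. In this subsection the constants may depend on $M$.

**Theorem 1.** *Consider any time window of length $\tau\ge2$ in which $T$ is constant, and let $\ell_*=\min\{L,(\ln\tau)^{1/2}\}$. Then*

$$
\frac1\tau\int\Pr\big[s(t)>C\ell_*^{-1/2}\big]\,dt\le Ce^{-c\ell_*^2}, \tag{6}
$$

$$
\frac1\tau\int\langle\max(s,0)\rangle\,dt\le C\big[L^{-1/2}+(\ln\tau)^{-1/4}\big]. \tag{7}
$$

The proof has two steps. First we show that every configuration under tension contains many regions that can lower their free energy by detaching from their surroundings, across a barrier of surface order. Then we show that such regions cannot persist without dissipation. The use of the total dissipation to control local states goes back to Refs. [19,20].

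Let $\ell\le c_0L$ be large, with $c_0$ so small that the regions below do not meet their periodic images. Write $|x|_M=(x\cdot Mx)^{1/2}\le|x|$. For a center $z$ and a radius $\rho\le\ell$, set $x_i=\mathbf r_i-z$ and $I=\{i:|x_i|_M<\rho\}$.

The map $\Phi_\nu$ replaces $x_i$ by $e^{-\nu M}x_i$ for $i\in I$ and leaves the other atoms in place. It opens a crack along an ellipsoid. Including the Jacobian, its free energy cost is

$$
\Psi_\nu=U\circ\Phi_\nu-U+\nu T|I|\operatorname{tr}M .
$$

Put $\nu_1=\ell^{-1/2}$. Let $G(z,\rho)$ be the set of configurations such that

1. $\sum_{i\in I}(1+\sum_j\varphi_{ij})\le C_2\ell^3$;
2. $\big||x_i|_M-\rho\big|\ge\ell^{-3}$ for all $i$;
3. $\Psi_\nu\le C_2\ell^2$ for $0\le\nu\le\nu_1$, and $\Psi_{\nu_1}\le-2\ell^2$.

**Lemma 2.** *There are constants $A$ and $C_2$ such that every configuration with $s\ge A\ell^{-1/2}$ belongs to $G(z,\rho)$ for a fraction at least $c\ell^{-3/2}$ of the pairs $(z,\rho)$, with $z$ in the box and $\rho\in[0,\ell]$.*

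*Proof.* We take $A\ge1$. No other constant in this proof depends on $A$.

*Choice of the ellipsoid.* Let $s_{ij}=V'_{ij}\,\mathbf r_{ij}\cdot M\mathbf r_{ij}/r_{ij}$. By Eq. (1), $s_{ij}\le C\mathbf 1_{r_{ij}<2}-c\varphi_{ij}$. Define

$$
a_Q=\sum_{i\in Q}\Big(\tfrac12\sum_js_{ij}-T\operatorname{tr}M\Big)+C_1\sum_{Q'\sim Q}(n_Q^2-n_{Q'}^2).
$$

The last term is antisymmetric, so $\sum_Qa_Q=L^3s$. For $C_1$ large, the inequality $2n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$ gives $a_Q\le Cn_Q^2-ce_Q$. Hence, by Eq. (5),

$$
a_Q\le C-ce_Q . \tag{8}
$$

In particular $s\le C$ for every configuration.

Let $W(\rho)$ be the sum of $a_Q$ over the blocks whose centers lie in the ellipsoid of radius $\rho$ about $z$. The average of $W(\ell)$ over $z$ is at least $2c_1A\ell^{5/2}$, whereas $W(\ell)\le C\ell^3$. Therefore $W(\ell)\ge c_1A\ell^{5/2}$ for a fraction at least $c\ell^{-1/2}$ of the centers.

For such a center let $\rho_*$ maximize $W$ on $[0,\ell]$. Since $\ell$ is large, $\rho_*>9$. Let $\mathcal S$ be the shell of blocks counted in $W(\rho_*)$ but not in $W(\rho_*-8)$. Both $W(\rho_*)$ and $W(\rho_*)-W(\rho_*-8)$ are nonnegative. Equations (8) and (5) then imply

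$$
\sum_{Q\text{ in }W(\rho_*)}(e_Q+n_Q^2)\le C\ell^3,\qquad\sum_{Q\in\mathcal S}(e_Q+n_Q^2)\le C\ell^2 . \tag{9}
$$

Take $\rho\in(\rho_*-5,\rho_*-4)$. The first bound gives condition 1. The shell holds at most $C\ell^2$ atoms, so condition 2 holds for at least half of these radii. This gives the stated fraction, and it remains to check condition 3.

*Energy gain.* Let $W_I=\sum_{i<j;\,i,j\in I}s_{ij}-T|I|\operatorname{tr}M$. It differs from $W(\rho)$ through pairs that cross the surface, blocks cut by the surface, and uncancelled antisymmetric terms. All are bounded by a multiple of the second sum in Eq. (9). Equation (8) also gives $W(\rho_*)-W(\rho)\le C\ell^2$. Thus

$$
W_I\ge c_1A\ell^{5/2}-C\ell^2 .
$$

For $\nu\le\nu_1$, distances within $I$ shrink by less than a factor 2. By Eq. (1), the second $\nu$-derivative of such a pair energy is at most $C\varphi_{ij}$. These pairs and the Jacobian thus contribute at most $-\nu W_I+C\nu^2\ell^3$ to $\Psi_\nu$.

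*Surface cost.* Let $x(\nu)$ be an inner atom and $y$ an outer one. Since $|x|_M<|y|_M$,

$$
\frac d{d\nu}|x-y|^2=-|x-y|_M^2+|y|_M^2-|x|_M^2\ge-|x-y|^2 . \tag{10}
$$

Because the shape of the region is matched to the contraction, these distances also shrink by at most a factor $e^{\nu}$. The energy of a crossing pair is therefore at most $C\varphi_{ij}$ in modulus along the whole path. By Eq. (9) these pairs contribute at most $C\ell^2$. Altogether

$$
\Psi_\nu\le C\ell^2-c_1A\ell^{5/2}\nu+C\ell^3\nu^2 ,
$$

which gives condition 3 for $A$ large. ∎

**Lemma 3.** *For each $\rho\le\ell$, the probability of $G(z,\rho)$, averaged over $z$ and over the window, is at most $e^{-\ell^2/T}+e^{C\ell^2}\tau^{-1/4}$.*

*Proof. A local vector field.* We measure distances between configurations in the norm $\max_i|x_i|$. Mollifying a function of the distance to $G$ gives a smooth $\chi\in[0,1]$ that equals 1 on $G$, vanishes beyond distance $\ell^{-4}$, and obeys $\sum_i|\nabla_i\chi|\le C\ell^4$. It depends only on the *near* atoms, those with $|x_i|_M<\rho+3$.

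Within distance $\ell^{-4}$ of a point of $G$, the set $I$ does not change, by condition 2. By condition 1 and Eq. (10), all distances entering $\Psi_\nu$ exceed $c/\ell$. Hence $\sum_i|\nabla_i\Psi_\nu|\le C\ell^4$. On the support of $\chi$ we thus have $\Psi_\nu\le C\ell^2$ and $\Psi_{\nu_1}\le-\ell^2$.

On configurations with no atom on the surface, $\Phi_\nu$ is injective. It is the flow of $u_i=-Mx_i\mathbf 1_{i\in I}$. Define

$$
\chi_\nu(\Phi_\nu x)=\chi(x)\,e^{\Psi_\nu(x)/T},
$$

and $\chi_\nu=0$ outside the image. This function is smooth, since the support of $\chi$ avoids the surface. By construction $\chi_\nu e^{-U/T}$ is the density $\chi e^{-U/T}$ transported by the flow, so

$$
\partial_\nu(\chi_\nu e^{-U/T})+\operatorname{div}(u\chi_\nu e^{-U/T})=0 .
$$

Integrating over $\nu$, we find that $w=u\int_0^{\nu_1}\chi_\nu\,d\nu$ satisfies the pointwise inequality

$$
T\operatorname{div}w+F\cdot w=T(\chi-\chi_{\nu_1})\ge T\big(\mathbf 1_G-e^{-\ell^2/T}\big). \tag{11}
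$$

The field $w$ involves only near atoms, and the preceding bounds give

$$
\sum_i(1+|F_i|)|w_i|+\sum_{i,j}|\nabla_jw_i|\le e^{C\ell^2}. \tag{12}
$$

*The dynamics.* We now show that the left side of Eq. (11) has a small average. Let $z=e^\lambda\zeta$ with $\zeta$ fixed, so that $\dot x_i=v_i+\dot\lambda x_i$. For $P\ge1$ put

$$
\psi=\sum_i\pi(p_i)\cdot w_i,\qquad\pi(p)=\frac p{\sqrt{1+|p|^2/P^2}} .
$$

Then $|\pi|\le P$, $|\nabla\pi|\le C$ and $|\nabla\pi-\mathbb 1|\le C|p|/P$.

For any observable $O$, integration by parts gives $\langle v_jO\rangle=\langle g_jO\rangle+T\langle\nabla_{p_j}O\rangle$. Likewise $\langle\eta O\rangle=\langle g_0O\rangle$ if $O$ does not depend on $\eta$. Itô's formula thus yields

$$
\begin{aligned}
\frac d{dt}\langle\psi\rangle={}&\sum_j\big\langle T\nabla_{p_j}\!\cdot\nabla_{x_j}\psi+F_j\cdot\nabla_{p_j}\psi\big\rangle+\sum_j\big\langle g_j\cdot(\nabla_{x_j}-\gamma\nabla_{p_j})\psi\big\rangle\\
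&+\sum_\alpha\big\langle(\dot\lambda^0_\alpha+b_\alpha h'(\xi_\alpha)g_{0\alpha})\,\partial_{\lambda_\alpha}\psi\big\rangle ,
\end{aligned}
$$

where $\partial_{\lambda_\alpha}\psi=\sum_jx_{j\alpha}\partial\psi/\partial x_{j\alpha}$. If $\nabla\pi$ is replaced by $\mathbb 1$, the first sum becomes the mean of the left side of Eq. (11). Hence, by Eq. (12),

$$
\langle T\operatorname{div}w+F\cdot w\rangle\le\frac d{dt}\langle\psi\rangle+e^{C\ell^2}\Big\langle\sum_{j\text{ near}}\Big(\frac{|p_j|}P+P|g_j|\Big)+P|\dot\lambda^0|+P|g_0|\Big\rangle .
$$

A given atom is near for a fraction at most $C\ell^3/L^3$ of the points $\zeta$. By Lemma 1, $L^{-3}\sum_j\langle|p_j|\rangle\le C$. The same lemma and the Cauchy-Schwarz inequality bound the window averages of $L^{-3}\sum_j\langle|g_j|\rangle$ and $\langle|g_0|\rangle$ by $C\tau^{-1/2}$. Finally, $|\psi|\le Pe^{C\ell^2}$ and $\int|\dot\lambda^0|dt\le C$.

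The average of the right side over $\zeta$ and the window is therefore at most $e^{C\ell^2}(P^{-1}+P\tau^{-1/2})$. We choose $P=\tau^{1/4}$ and use Eq. (11). ∎

*Proof of Theorem 1.* Since $s\le C$, we may assume that $\ell_*$ is large. Take $\ell=c_0\ell_*$. By Lemmas 2 and 3, the window average of $\Pr[s\ge A\ell^{-1/2}]$ is at most

$$
C\ell^{3/2}\big(e^{-\ell^2/T}+e^{C\ell^2}\tau^{-1/4}\big).
$$

As $\tau\ge e^{\ell_*^2}$, this gives Eq. (6) for $c_0$ small. Equation (7) follows from Eq. (6) and $s\le C$. ∎

To apply the theorem to a tensile test, we denote window averages by a bar and take $M=\operatorname{diag}(1,\kappa,\kappa)$. For every $\kappa\in(0,1]$,

$$
\langle\bar\sigma_{xx}\rangle\le C_\kappa\big[L^{-1/2}+(\ln\tau)^{-1/4}\big]-\kappa\langle\bar\sigma_{yy}+\bar\sigma_{zz}\rangle . \tag{13}
$$

The last term is always at most $2\kappa C_E$. It can be dropped whenever the mean lateral stress is not compressive.

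In the $NPT$ ensemble one can say more. On runs for which the pistons stay in the linear range, integrating Eq. (4) gives

$$
\tau\bar\sigma_{yy}=-\mu\Delta\eta_y-\gamma\Delta\xi_y+\sqrt{2\gamma T/L^3}\,\Delta B_y .
$$

These runs contribute at most $C\tau^{-1/2}$ to $\langle|\bar\sigma_{yy}|\rangle$, and likewise for $z$. Their contribution to $\langle\max(\bar\sigma_{xx},0)\rangle$ therefore obeys the bound of Eq. (7).

#### 3.2.2 System size dependence at fixed strain rate

**Theorem 2.** *Assume (A1) and (A2), and let the run, including melting and cooling, last at most $t_0\ge1$. Then $\langle\sigma(t)\rangle_L$ has a limit $\sigma_\infty(t)$ as $L\to\infty$. Uniformly in $t\le t_0$, the error $|\langle\sigma(t)\rangle_L-\sigma_\infty(t)|$ is at most*

*(a) $C\exp(-cL^{1/10})$ for a prescribed box with $L\ge3t_0^{10}$;*

*(b) $C(t_0,\delta)\,L^{-3/2+\delta}$, for every $\delta>0$, in the presence of pistons.*

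Part (a) uses the local energy and iteration method of Refs. [12–14]. Part (b) needs a further argument, since a piston couples all atoms instantaneously.

*Proof of (a). Local energy.* Extend the sample periodically and label the atoms by their initial sites. For a site $\zeta$ define

$$
\theta_i=\exp\Big(-\frac{\sqrt{1+|q_i-\zeta|^2}}{t_0}\Big),\qquad Y=\sum_i\theta_i\Big(K_i+\tfrac12\sum_jV_{ij}\Big)+C_3t_0^3 .
$$

By (A1) an atom moves at most $Ct_0$. Thus $\sum_i\theta_i\le Ct_0^3$, and the atom from site $\zeta$ always has $\theta_i\ge c$. Weights in neighboring blocks are comparable, so for $C_3$ large Eqs. (1) and (5) give $Y\ge c\sum_i\theta_i(K_i+\sum_j\varphi_{ij})$.

The forces and the velocities contribute to $\dot Y$ the flux

$$
-\tfrac14\sum_{i,j}(\theta_i-\theta_j)\,\nabla V_{ij}\cdot(v_i+v_j).
$$

This is at most $CY/t_0$, because $|\theta_i-\theta_j|\le C\theta_ir_{ij}/t_0$ for interacting pairs. The change of the weights also contributes at most $CY/t_0$, and the deformation at most $C|\dot\lambda|Y$. The thermostat adds a drift at most $Ct_0^3$ and a martingale of quadratic variation at most $Ct_0^7$.

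Since $Y(0)\le Ct_0^3$, Gronwall's lemma and the exponential martingale inequality give, for each atom $i$ and $Z\ge1$,

$$
\Pr\Big[\sup_{t\le t_0}\sum_j\varphi_{ij}>Ct_0^4Z\Big]\le2e^{-Z^2}. \tag{14}
$$

Outside this event, $\sum_j\varphi_{ij}r_{ij}^{-2}\le J:=C(t_0^4Z)^{5/3}$, since $1+2/k<5/3$.

*Propagation of differences.* For any two nonzero vectors,

$$
|\nabla V(\mathbf r)-\nabla V(\mathbf r')|\le C\big[\varphi(r)r^{-2}+\varphi(r')r'^{-2}\big]\,|\mathbf r-\mathbf r'| . \tag{15}
$$

Indeed, if $|\mathbf r-\mathbf r'|\le\min(r,r')/2$ one uses the mean value theorem, and otherwise one bounds the two forces separately. The same estimate holds for $\mathbf r\otimes\nabla V$.

Consider sizes $L'\ge L$ and a radius $\rho$ with $t_0^{10}\le\rho\le L/3$. We may assume that $\rho$ is large. Give the atoms with sites within $\rho$ of $\zeta$ the same initial data and noise in both boxes. Take $Z=\rho^{1/20}$. Except with probability $C\rho^3e^{-Z^2}$, the bound $J$ holds for all these atoms in both boxes.

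Only atoms with sites closer than $d=Ct_0$ can ever interact. Let $D_n(t)$ be the largest value of $|q_i-q_i'|+|p_i-p_i'|$ for sites within $\rho-nd$ of $\zeta$. The noise cancels in the differences. Therefore $D_0\le CJt_0$ and, by Eq. (15),

$$
D_n(t)\le CJ\int_0^tD_{n-1}\,dt',\qquad\text{so that}\qquad D_n\le\frac{(CJt_0)^{n+1}}{n!} .
$$

Choose $n=\lfloor\rho/2d\rfloor\ge c\rho^{0.9}$. Since $Jt_0\le C\rho^{0.85}$, we get $D_n\le e^{-n}$.

Write $\sigma=L^{-3}\sum_i\sigma_i$, sharing each pair term equally. Equation (14) bounds the $L^4$ norm of $\sigma_i$ by $Ct_0^4$, which controls the exceptional event. For the atom from site $\zeta$ we conclude that

$$
\langle|\sigma_i-\sigma_i'|^2\rangle^{1/2}\le C\exp(-c\rho^{1/10}). \tag{16}
$$

All copies of the initial cell have the same mean stress. Taking $\rho=L/3$ thus proves (a).

*Proof of (b).* Constants may now depend on $t_0$ and on a small $\delta>0$, and $L$ is large.

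*Fluctuations.* For a prescribed box, apply Eq. (16) with $L'=L$ and with independent data outside the radius $\rho$. It shows that $\sigma_i$ is exponentially close, in mean square, to its conditional mean given the data inside. These conditional means are independent for sites more than $2\rho$ apart. With $\rho=L^{2\delta/3}$ we obtain

$$
\langle|\sigma-\langle\sigma\rangle|^2\rangle^{1/2}\le CL^{-3/2+\delta}. \tag{17}
$$

*A deterministic reference box.* Given a continuous path $\eta$, put $\xi_\alpha=\int_0^tb_\alpha\eta_\alpha\,dt'$ and prescribe the box $\lambda=\lambda^0+h(\xi)$. Let $\mathcal T\eta$ be the solution of

$$
\mu\dot{\tilde\eta}_\alpha=-\gamma\tilde\eta_\alpha-b_\alpha h'(\xi_\alpha)\langle\sigma_{\alpha\alpha}\rangle_L,\qquad\tilde\eta(0)=0 .
$$

Trajectories depend continuously on $\eta$, and Eq. (14) gives uniform integrability. Hence $\mathcal T$ is continuous. It is compact, since it maps bounded sets to uniformly Lipschitz paths.

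Suppose $\eta=\vartheta\mathcal T\eta$ with $0\le\vartheta\le1$, and let

$$
\mathcal E=\tfrac12\mu|\eta|^2+\vartheta L^{-3}\Big\langle\sum_iK_i+U-NT\operatorname{tr}\lambda\Big\rangle+C .
$$

The work of the piston cancels in $\dot{\mathcal E}$, which leaves $\dot{\mathcal E}\le C(1+|\dot T|)+C|\dot\lambda^0|\mathcal E$. Thus $|\eta|\le C$, uniformly in $\vartheta$ and $L$. Schaefer's theorem states that a continuous compact map with such an a priori bound has a fixed point. We call the corresponding prescribed box the reference box.

*Comparison.* For $L\le L'\le2L$, run the system of size $L'$ once with pistons and once in the reference box, with the same atomic data and noise. Take $Z=3(\ln L)^{1/2}$ in Eq. (14). Except with probability $CL^{-6}$, all atoms of the reference run then obey the bound $J\le C(\ln L)^{5/6}$.

Let $D(t)$ be the largest difference between the two runs in any of $q_i,p_i,\xi,\eta$. As long as $D\le c/J$, the interacting distances in the two runs are comparable. Equation (15) then gives $D(t)\le CX+CJ\int_0^tD\,dt'$, where

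$$
X=L^{-2}+\int_0^{t_0}\big|\sigma^{\rm ref}_{L'}-\langle\sigma\rangle_L^{\rm ref}\big|\,dt+L^{-3/2}\sup_{t,\alpha}\Big|\int_0^t\sqrt T\,dB_\alpha\Big| .
$$

By (a) and Eq. (17), $\langle X^2\rangle^{1/2}\le CL^{-3/2+\delta}$. Moreover $Je^{CJt_0}\le CL^\delta$, because $J$ grows more slowly than $\ln L$.

If $X\le L^{-2\delta}$, Gronwall's lemma keeps $D$ below $c/J$ up to time $t_0$, and the two stresses differ by at most $CL^\delta X$. The excluded events have probability at most $CL^{-3+6\delta}$.

To bound their contribution, apply Itô's formula to $H$ in the run with pistons. The drift is at most $C(1+|\dot T|+|\dot\lambda^0|)(H+CL^3)$, and the quadratic variation grows at a rate at most $C(H+CL^3)$. Hence $\langle|\sigma|^2\rangle\le C$. The same holds in the reference run by Eq. (14). The Cauchy-Schwarz inequality now gives

$$
\big|\langle\sigma\rangle_{L'}-\langle\sigma\rangle_L^{\rm ref}\big|\le CL^{-3/2+3\delta}.
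$$

This includes $L'=L$, so any two sizes in $[L,2L]$ agree to this accuracy. Summing over successive doublings and renaming $\delta$ proves (b). ∎

#### 3.2.3 System size dependence at all strain rates

The size required by Theorem 2 diverges with the duration of the run. We now remove this dependence.

Fix a melt-quench protocol of duration $t_p$. Afterwards, at constant temperature, the edge in the $x$ direction is multiplied by $1+\epsilon$, where $\epsilon=\dot\epsilon\,(t-t_p)\le\epsilon_{\max}$. For a fixed strain resolution $\Delta\epsilon>0$, the tensile part of the stress-strain curve and the failure stress are

$$
S_L(\epsilon,\dot\epsilon)=\max\Big\{0,\frac1{\Delta\epsilon}\int_\epsilon^{\epsilon+\Delta\epsilon}\langle\sigma_{xx}\rangle_L\,d\epsilon'\Big\},\qquad\sigma_f(L,\dot\epsilon)=\max_{0\le\epsilon\le\epsilon_{\max}-\Delta\epsilon}S_L .
$$

**Theorem 3.** *Assume (A1) and (A2). In the $NPT$ and in the $NVT$ ensemble, $S_L$ has a limit $S_\infty$, and*

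$$
\lim_{L\to\infty}\ \sup_{\dot\epsilon>0}\ \sup_\epsilon\ |S_L(\epsilon,\dot\epsilon)-S_\infty(\epsilon,\dot\epsilon)|=0 . \tag{18}
$$

*Moreover, $\sigma_f\to0$ when $L\to\infty$ and $\dot\epsilon\to0$ in any manner. For a prescribed box, and with $\sigma_{xx}$ replaced by $M\!:\!\sigma$ for any positive definite $M$, the double supremum in Eq. (18) is at most $C(\ln L)^{-1/4}$.*

*Proof.* The limit exists by Theorem 2. The averaging window has length $\tau=\Delta\epsilon/\dot\epsilon$. Choose a threshold $\tau_1\ge2$.

For slow tests, $\tau\ge\tau_1$, Eq. (13) shows that both $S_L$ and $S_\infty$ lie between 0 and

$$
C_\kappa\big[L^{-1/2}+(\ln\tau_1)^{-1/4}\big]+2\kappa C_E .
$$

This is arbitrarily small if we first take $\kappa$ small and then $\tau_1$ and $L$ large. In particular the claim on $\sigma_f$ follows.

Fast tests, $\tau<\tau_1$, last at most $t_0=t_p+\tau_1\epsilon_{\max}/\Delta\epsilon$. Their protocols all have the same total variation, so Theorem 2 applies to them uniformly. This proves Eq. (18).

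For the last claim, rescale $M$ so that its eigenvalues are at most 1, and take $\tau_1=L^{1/20}$. For slow tests, Eq. (7) bounds the error by $C(\ln L)^{-1/4}$. For fast tests and large $L$ we have $3t_0^{10}\le L$, and Theorem 2(a) gives a smaller error. ∎

## 4 Summary and Discussion

Reference [1] observed, at one strain rate, that the stress-strain curve of a silicate glass saturates with system size. We have proved that this saturation occurs for every potential satisfying Eq. (1), at constant pressure as well as at constant cross section, and on both sides of the failure point. The size needed for a given absolute accuracy stays bounded as the rate goes to zero. In a fast test a large box has no time to feel its periodicity. In a slow test the tension is released locally, in regions whose size is set by the stress and not by the box.

The same analysis limits the meaning of a converged failure stress. A positive strength cannot be independent of both size and rate, so the insensitivity to the rate reported in Ref. [1] can hold only over a finite range of rates. The differences in tensile stress between potentials, and between the two ensembles, also disappear in the joint limit. Since the bound decays only as $(\ln\tau)^{-1/4}$, none of this conflicts with the simulation data.

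The exponents in Theorem 1 are those of Griffith's criterion and of thermal crack nucleation [6–8]. Here they follow from the atomic equations of motion, with no assumption of elasticity, of a bond network, or of pre-existing flaws. If the mean pressure in the window vanishes, one may take $M=(2\cdot\mathbb 1+E)/3$ with any symmetric $E$ of norm one, and Eq. (7) then bounds every component of the mean stress. For zero pressure and bounded total strain, this proves the general bound on the shear stress proposed in Ref. [9], with the same exponent.

The results have several limitations. We have not evaluated the constants, so the theorems do not replace the figure of 75,000 atoms by another number. We do not claim that the exponents are optimal for a particular glass. The proofs need a stochastic thermostat and a finite interaction range, and thus cover neither Nosé-Hoover dynamics nor Ewald sums. Theorems 2 and 3 also use (A1) and (A2). Finally, Eq. (18) holds for a fixed preparation, and it remains open whether the convergence is uniform in the cooling rate as well.
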